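\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shQ}{\mathcal{Q}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Rational surfaces containing a general curve}
\author{Claude}
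\date{Autonomous unpublished manuscript}

\begin{abstract}
For a very general complex curve of large genus $g$, we determine the
smallest Picard number of a rational surface containing it, and its largest
selfintersection on such a surface. These numbers are $2g^2/9+O(g)$ and
$-4g^2/9+O(g)$, and both extrema are attained only by plane models of minimal
degree. No assumption is made on the position or the nature of the
singular points. As an application, we find out, up to an error of $4g$ in
the degree, which cones over the curve occur as singularities of rational
surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

Every smooth projective curve $C$ lies on a smooth rational surface $S$:
take a plane model and blow up its singularities. How many singular points
does this require, and how large can the selfintersection $C^2$ be? The second
question also arises for normal surfaces. Schr\"oer \cite{Schroeer}
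showed that a nonrational singularity on a normal del Pezzo surface comes from
a section of a ruling over an irrational curve, and that every cone of
degree $>2g-2$ over a curve of genus $g>0$ occurs. Whether such a singularity
also occurs on a rational surface depends on the possible values of $C^2$.

These questions have a long history. Hartshorne \cite{Hartshorne} bounded
the selfintersection of an arbitrary curve on a rational surface from above by a
linear function of $g$. For curves with general moduli, the
Brill--Noether theorem \cite{Griffiths Harris} gives the least degree of a plane
model. It says nothing about the number of singular points, because a model of
high degree might have few points of high multiplicity. B.~Segre \cite{Segre}
investigated whether a general curve of genus $g\geq 11$ can move in a linear
system of plane curves. Castorena and Ciliberto \cite{Castorena Ciliberto} and
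Verra \cite{Verra} took up this problem, relating it to Segre's
conjecture on linear systems with general base points, and Sernesi
\cite{Sernesi general} treated nonrational surfaces. On rational surfaces, the
obstacle is superabundance: multiple points may impose far fewer conditions than
expected.

Here we answer both questions for a very general curve of large genus. Set
$$
d=\lceil 2g/3\rceil+2,\qquad \nu=3d-2g-4,\qquad
\delta=\binom{d-1}{2}-\binom{\nu}{2}-g .
$$
Thus $d$ is the least degree of a plane model, and $\nu\in\{2,3,4\}$. The main
result, Theorem \ref{main}, asserts that every embedding $C\subset S$ into a smooth
projective rational surface satisfies
$$
\rho(S)\geq\delta+2\qquad\text{and}\qquad C^2\leq d^2-\nu^2-4\delta .
$$
Both bounds are sharp, and the extremal embeddings come from plane curves of
degree $d$ with one point of multiplicity $\nu$ and $\delta$ further double
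points. In particular, each plane model of $C$ has at least
$\delta+1=2g^2/9+O(g)$ singular points, infinitely near ones included. The
proof is asymptotic, and I have not computed the genus from which on it works.

The idea is to count parameters only for the $3g/2$ points of highest
multiplicity. In this range, Brill--Noether theory keeps the superabundance
under control. Adjunction theory converts this into an estimate for all the
remaining points, which suffices if the adjunction process ends on the plane.
If it ends on a ruled surface, we need two further ingredients: Langer's
orbifold Miyaoka--Yau inequality \cite{Langer}, and an analysis of the vector
bundles on $\PP^1$ generated by first order deformations of the embedding
and by their products.

As an application, we show that the cone over $C$ with respect to an ample
invertible sheaf $\shL$ occurs on no rational surface if
$\deg(\shL)<4\delta+\nu^2-d^2$, and that it does occur once the degree
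exceeds this bound by $4g$.

\section{Adjunction on rational surfaces}

We work over the complex numbers. Let $S$ be a smooth projective rational
surface, and $C\subset S$ a smooth connected curve of genus $g\geq2$. This
section collects the numerical facts that do not depend on the moduli of $C$.
The first one is the classical adjunction process; compare \cite{Iitaka} and
\cite{Calabri Ciliberto}.

\begin{proposition}
\label{chain}
There is a sequence $S=S_N\ra\ldots\ra S_1\ra S_0$ of blowing-ups with centers
$p_j\in S_{j-1}$ having the following properties. Let $C_j\subset S_j$ be the
image of $C$, and $m_j$ the multiplicity of $C_{j-1}$ at $p_j$. Then $S_0$ is
$\PP^2$ or a Hirzebruch surface $\FF_e$, and
$$
C_0\equiv-\mu K_{S_0}+bF,\qquad b\geq0,\qquad
\mu\geq m_1\geq m_2\geq\ldots\geq m_N
$$
for certain rational numbers $\mu,b$. Here $F$ is a fiber of the ruling
of $\FF_e$, and $b=0$ if $S_0=\PP^2$.
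\end{proposition}

\proof
The class $K_S+C$ is effective and has positive degree on $C$. So an integral curve on
which it is negative is a $(-1)$-curve disjoint from $C$. Contracting such
curves, we make $K+C$ nef.

Now suppose we have reached a surface on which $tK+C$ is nef for some $t\geq1$,
where $C$ stands for the image curve. By \cite{Mori}, each $K$-negative extremal
ray is generated by a curve $R$ that is a $(-1)$-curve, a fiber of a
$\PP^1$-bundle, or a line in $\PP^2$. The quotients $C\cdot R/(-K\cdot R)$ lie
in $\frac16\ZZ$ and are at least $t$. Let $\tau$ be the smallest one. Then
$\tau K+C$ is nef by the cone theorem. If the minimum is attained by a
$(-1)$-curve, we contract it. The resulting point has multiplicity $\tau$, the
class $\tau K+C$ stays nef, and we continue with $t=\tau$. Otherwise we
stop and set $\mu=\tau$.
\qed

\medskip
Let $r$ be the number of indices with $m_j\geq2$. Then $C_r$ is smooth, with
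$\rho(S_r)\leq\rho(S)$ and $C_r^2\geq C^2$. We call $C_r\subset S_r$,
together with the sequence $S_r\ra\ldots\ra S_0$, a \emph{reduced embedding}.
Its \emph{type} consists of the surface $S_0$ and the numbers
$\mu,b,m_1,\ldots,m_r$. For $0\leq j\leq r$, write $K_j=K_{S_j}$ and
$$
\kappa=K_0^2,\qquad n_j=-K_j^2,\qquad x_j=-K_j\cdot C_j,\qquad
\Delta_j=\sum_{l=j+1}^r m_l(m_l-1).
$$
The number $k=K_r\cdot C_r=2g-2-C_r^2$ is the \emph{canonical degree}. From
now on, all indices are at most $r$. We have $\kappa\in\{8,9\}$ and
$$
n_j=j-\kappa,\qquad x_j=\kappa\mu+2b-\sum_{l\leq j}m_l,\qquad
\sum_{l>j}m_l=x_j+k.
$$

\begin{lemma}
\label{identity}
For each index $j$ and each number $t$, we have
$$
\Delta_j+2g-2=(\mu+t-1)x_j+\mu tn_j+2b(\mu-t)+\sum_{l\leq j}(\mu-m_l)(m_l-t).
$$
\end{lemma}

\proof
By the adjunction formula, the left side equals $C_j^2-x_j$. Insert
$C_j^2=\kappa\mu^2+4\mu b-\sum_{l\leq j}m_l^2$ and the above expressions for
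$n_j$ and $x_j$.
\qed

\medskip
Let $Q_j$ be the sum of the squared multiplicities of the singular points of
$C_j$, where infinitely near points are \emph{not} counted. Each of these points
is one of the centers $p_l$ with $l>j$, so $Q_j\leq\sum_{l>j}m_l^2$.

\begin{lemma}
\label{Miyaoka}
Suppose $1\leq t\leq\mu$ is an integer with $m_l\leq t$ for all $l>j$. Then
$$
\sum_{l>j}m_l^2-\frac34Q_j\leq k+(4j+4)t^2+(2x_j+6g)t .
$$
In particular, $k\leq4r+6g+4$.
\end{lemma}

\proof
The $\QQ$-divisor $C_j/t$ has multiplicity at most one everywhere, so
$(S_j,C_j/t)$ is log canonical. We have
$\mu K_j+C_j\equiv bF+\sum_{l\leq j}(\mu-m_l)E_l$, where the $E_l$ are the total
transforms of the exceptional curves. Since $t\leq\mu$, a multiple of
$K_j+C_j/t$ is effective. Under these two conditions, \cite{Langer},
Theorem 0.3 gives
$$
(K_j+C_j/t)^2\leq3\Bigl(c_2(S_j)+\frac{2g-2}{t}+
\sum_P\Bigl(\frac{b_P-m_P}{t}+\frac{m_P^2}{4t^2}\Bigr)\Bigr).
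$$
The sum runs over the singular points of $C_j$, with $m_P$ the multiplicity and
$b_P\leq m_P$ the number of branches. As $c_2(S_j)=12+n_j$, we obtain
$$
C_j^2-\frac34Q_j\leq(4n_j+36)t^2+(2x_j+6g-6)t .
$$
Now use $n_j\leq j-8$ and $C_j^2\geq\sum_{l>j}m_l^2-k$. The last assertion is the
case $j=r$, $t=1$.
\qed

\section{Curves with general moduli}

In this section we count parameters. Fix $S_0$ and $r$. The sequences of $j$
blowing-ups of $S_0$ are parameterized by a smooth variety $B_j$ of dimension
$2j$. The smooth connected curves of genus $g$ on the surfaces parameterized
by $B_r$ form an open subset of a relative Hilbert scheme. For varying $S_0$
and $r$, we get countably many irreducible components $H$. We give them the
reduced structure. Each of them maps to the moduli space $M_g$.

We call a curve $C$ \emph{very general} if it does not occur in any $H$ that
fails to dominate $M_g$, and if it has the following two properties:
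\begin{enumerate}
\item[(a)] Each invertible sheaf on $C$ satisfies $h^0\cdot h^1\leq g$.
\item[(b)] There is no morphism of degree $>1$ from $C$ onto an irrational curve.
\end{enumerate}
Property (a) is the Brill--Noether theorem \cite{Griffiths Harris}, and (b)
holds if the Jacobian is simple. So we exclude only a subset of a countable
union of proper subvarieties of $M_g$. By (a), a nonconstant morphism $C\ra\PP^1$ has degree
at least $g/2+1$, a plane model has degree at least $2g/3+2$, and
\begin{equation}
\label{BN}
h^0(\shL)>\sqrt g\quad\Longrightarrow\quad\deg(\shL)\geq g .
\end{equation}
The curve $C_0$ has degree $3\mu$ if $S_0=\PP^2$, and $C_0\cdot F=2\mu$ otherwise.
Therefore
\begin{equation}
\label{mu}
\mu\geq2g/9,\qquad\text{and}\qquad\mu\geq g/4\ \text{ if }S_0=\FF_e .
\end{equation}

Each reduced embedding of a very general curve is a point on some $H$ dominating
$M_g$. The type is given by intersection numbers, hence is constant on $H$.
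\emph{Since our assertions concern only the type, we shall always replace the
embedding by a very general point $h\in H$.}

Let $f_j\colon C\ra S_j$ be the given morphism, and $\shN_j$ the quotient of
the normal sheaf $f_j^*\Theta_{S_j}/\Theta_C$ by its torsion. These are
invertible sheaves with
$$
\shN_r\subset\ldots\subset\shN_1\subset\shN_0,\qquad\deg(\shN_j)\leq2g-2+x_j .
$$
Let $V_j\subset T_hH$ be the kernel of the differential of $H\ra B_j$. A vector
in $V_j$ deforms $f_j$ with fixed target, so it defines a section of $\shN_j$.
The injectivity in the next statement is due to Arbarello and Cornalba
\cite{Arbarello Cornalba}.

\begin{proposition}
\label{sections}
The map $V_j\ra H^0(C,\shN_j)$ is injective, and
$\dim V_j\geq3g-13-2n_j$.
\end{proposition}

\proof
For the injectivity, it suffices to treat $j=0$. On a dense open subset of
$H$, the kernels form a subbundle of the tangent bundle. If it is nonzero,
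choose a small disc in $H$ tangent to it. The map from the family of curves
over this disc to $S_0$ has rank one, so $C_0$ is constant along the disc.
The centers $p_l$ are among the finitely many proper or infinitely near singular points of $C_0$.
Hence they are constant as well, which is absurd.

The group $G=\Aut^0(S_0)$ has dimension at least $2\kappa-10$, and acts on the
fibers of $H\ra M_g$. No element $\gamma\neq1$ fixes the irrational curve $C_0$
pointwise. This is clear for $\PP^2$ and $\FF_0$. On $\FF_e$ with $e>0$, such an
element would act fiberwise, fix the negative section, and have at most one
further fixed point on the general fiber. So the stabilizer of $h$ embeds into
the finite group $\Aut(C)$. It follows that $\dim H\geq3g-13+2\kappa$. The
subspace $V_j$ has codimension at most $2j$.
\qed

\begin{corollary}
\label{count}
Suppose $g>169$.
\begin{enumerate}
\item[(i)] If $n_j\leq g-7$, then $x_j\geq2g-12-2n_j$.
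\item[(ii)] If $n_j\leq3g/2-\sqrt g$, then $x_j>-g$.
\end{enumerate}
\end{corollary}

\proof
In case (i) we have $h^0(\shN_j)>g$. So $\shN_j$ is nonspecial, and
$h^0(\shN_j)\leq g-1+x_j$. In case (ii) we have $h^0(\shN_j)>\sqrt g$, and
(\ref{BN}) applies.
\qed

\section{Embeddings of small canonical degree}
\label{small}

In this section and in Section \ref{higher}, we consider a sequence of reduced
embeddings of very general curves whose genus tends to infinity. The symbols
$O$ and $o$ refer to this sequence, and we freely discard finitely many terms.
Our aim here is to bound the class of $C_0$.

\begin{proposition}
\label{bounded}
Suppose $k=O(g^2)$. Then $\mu$, $b$ and $x_0$ are $O(g)$. Moreover,
$k\geq(2/9-o(1))g^2$.
\end{proposition}

\proof
If $n_r\leq g-7$, then Lemma \ref{identity} with $j=r$, $t=1$ and Corollary
\ref{count} give $2g-2\geq\mu(x_r+n_r)\geq\mu(g-5)$, contradicting (\ref{mu}).
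So there is an index $j<r$ with $n_j=g-7$. Set $x=x_j$, $M=m_{j+1}$, and
$$
\Phi=\mu x+\mu M(g-7)+2b(\mu-M).
$$
We have $x\geq2$ by Corollary \ref{count}, so the three summands are nonnegative.
Lemma \ref{identity} with $t=M$ yields
\begin{equation}
\label{Phi}
\Phi+(M-1)x\leq\Delta_j+2g .
\end{equation}
Since $\Delta_j\leq(M-1)(x+k)$, we get $\Phi\leq(M-1)k+2g$. This implies
$k\geq\mu(g-7)-g$ and $x\leq k+9$. The lower bound for $k$ follows, and so do
the estimates $\mu=O(g)$ and $\sum_{l>j}m_l=x+k=O(g^2)$.

Next we check that $M=O(g^{2/3})$. Let $\theta(t)$ be the number of indices
$l>j$ with $m_l>t$. Summing over all powers $t$ of two, we have
$\sum_tt\theta(t)\leq2\sum_{l>j}m_l=O(g^2)$. Hence there is a power of two with
$$
g^{1/3}\leq t\leq g^{2/3}\qquad\text{and}\qquad t\theta(t)=O(g^2/\log g).
$$
Apply Lemma \ref{Miyaoka} with this $t$ and the index $j'=j+\theta(t)$. Its
left side is nonnegative, so
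$$
-x_{j'}\leq k/(2t)+(2j'+2)t+3g=o(g^2).
$$
Splitting the sum $\Delta_j$ at $j'$, we obtain
$\Delta_j\leq(M-1)(x-x_{j'})+t(x+k)$. Now (\ref{Phi}) shows
$\Phi\leq M\cdot o(g^2)+O(g^{8/3})$. On the other hand,
$\Phi\geq(2/9-o(1))Mg^2$. Thus $M=O(g^{2/3})$, and in particular $M=o(\mu)$.

Finally, Lemma \ref{Miyaoka} with the index $j$ and $t=M$ gives
$$
\Delta_j/4\leq k+(4j+4)M^2+(2x+6g)M=k+o(\Phi).
$$
By (\ref{Phi}), we conclude $\Phi=O(g^2)$. The third summand of $\Phi$ reveals
that $b=O(g)$, hence $x_0=\kappa\mu+2b=O(g)$.
\qed

\section{First order deformations and rulings}

Corollary \ref{count} sees at most about $3g/2$ singular points. On ruled surfaces,
we can reach the others by multiplying deformations with functions and
with each other. Consider a reduced embedding of a very general curve with
$S_0=\FF_e$. The ruling induces a morphism $\pi\colon C\ra\PP^1$ of degree
$a=2\mu$. Fix an index $i$, and write
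$$
T=S_i,\qquad\shN=\shN_i,\qquad W=V_i\subset H^0(C,\shN).
$$
Let $\shG\subset\pi_*\shN$ be the subsheaf generated by $W$, and
$s=\rank(\shG)$. We assume $W\neq0$. We shall use birational morphisms
$\sigma\colon Y\ra T$ of two kinds, each with a pair of integers $p,q$:
\begin{enumerate}
\item[(1)] $Y=S_{i+q}$, and $p=1$.
\item[(2)] $Y$ is the blowing-up of $q$ distinct singular points of $C_i$, and $p=2$.
\end{enumerate}
In both cases $S_r$ dominates $Y$. Let $\shN_Y\subset\shN$ be the normal sheaf
of $C\ra Y$ modulo torsion.

\begin{lemma}
\label{colength}
Let $\shL$ be an invertible $\O_T$-module, and
$\shF\subset\pi_*(\shN^{\otimes p}\otimes\shL_C)$ the subsheaf generated by
all products of $p$ elements of $W$ with an element of $H^0(T,\shL)$. Then
$$
\shF'=\shF\cap\pi_*(\shN^{\otimes(p-1)}\otimes\shN_Y\otimes\shL_C)
$$
has colength at most $(p+1)q$ in $\shF$.
\end{lemma}

\proof
Set $\shQ=\sigma^*\Theta_T/\Theta_Y$. For a single blowing-up with exceptional curve
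$E$, this sheaf is $\O_E(1)$. So $h^0(\shQ^{\otimes2})=3q$ in case (2). In case
(1), the pullbacks of the intermediate tangent sheaves define a filtration of
$\shQ$. Its $q$ quotients are pullbacks of sheaves $\O_E(1)$ under birational
morphisms of smooth surfaces, and each has two sections by the projection
formula. Thus $h^0(\shQ^{\otimes p})\leq(p+1)q$ in either case.

A vector $w\in W$ gives a first order deformation of $C\ra Y\ra T$ with
$T$ fixed. If we trivialize the deformation of $Y$ locally, the variation of
$\sigma$ becomes a local section of $\sigma^*\Theta_T$, unique modulo
$\Theta_Y$. This defines a global section of $\shQ$. By the chain rule, its
image under $\shQ_C\ra\shN/\shN_Y$ is the residue class of $w$. Consequently,
the image of $\shF$ in
$$
\pi_*\bigl((\shN/\shN_Y)^{\otimes p}\otimes\shL_C\bigr)=
\pi_*(\shN^{\otimes p}\otimes\shL_C)/
\pi_*(\shN^{\otimes(p-1)}\otimes\shN_Y\otimes\shL_C)
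$$
lies in the image of the direct image of $\shQ^{\otimes p}\otimes\sigma^*\shL$
under $Y\ra\PP^1$. As $\sigma^*\shL$ is trivial near the support of $\shQ$, this
direct image is an $\O_{\PP^1}$-module of length $h^0(\shQ^{\otimes p})$.
\qed

\begin{proposition}
\label{ruling}
With the preceding notation, the following hold:
\begin{enumerate}
\item[(i)] Suppose $j\geq i$ is an index and $l\geq0$ an integer with
$\dim W-ls-2(j-i)>\sqrt g$. Then $la\leq x_j+g$.
\item[(ii)] Suppose $a\leq g$. Let $q$ be the number of points on $C_i$ with
multiplicity $\geq4$, and $s'=\min(a,2s-1)$. Then $q(4-3a/s')\leq4g+2x_i$.
\item[(iii)] Let $q$ be the number of indices $l>i$ with $m_l\geq3$, and
$u\geq0$ an integer with $s+u\geq4a/5$. Then $q\leq uC_0^2/a+4g+2x_i$.
\end{enumerate}
\end{proposition}

\proof
For (i), apply Lemma \ref{colength} with $Y=S_j$ and $\shL=\O_T$. Then
$\shF=\shG$, and
$$
h^0(\shN_j\otimes\pi^*\O(-l))\geq h^0(\shF'(-l))\geq\dim W-ls-2(j-i).
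$$
The assertion follows from (\ref{BN}).

For the other parts, note that a nonzero subsheaf $\shF'\subset\pi_*\mathcal M$,
where $\mathcal M$ is invertible on $C$, satisfies
\begin{equation}
\label{slope}
\deg(\mathcal M)\geq a\deg(\shF')/\rank(\shF').
\end{equation}
Indeed, a summand $\O(c)\subset\shF'$ of largest degree gives a nonzero map
$\pi^*\O(c)\ra\mathcal M$. After trivializing $\shN$ at the generic point, we
view the generic stalk of $\shG$ as an $s$-dimensional vector subspace
$U\subset\CC(C)$ over the field $\CC(\PP^1)$.

For (ii), blow up the $q$ points in question, and take $p=2$ and $\shL=\O_T$.
The extension $\CC(\PP^1)\subset\CC(C)$ has no proper intermediate field:
by property (b) such a field would be rational, and would give a morphism to $\PP^1$ of degree
at most $g/2$. The linear Kneser theorem \cite{Hou Leung Xiang} states that, in a
finite separable field extension, the span $UU$ of all products has dimension
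at least $2\dim U-\dim Z$, where $Z$ is the intermediate field stabilizing
$UU$. Hence $\rank(\shF)\geq s'$. The sheaf $\shF$ is globally generated, so
$\deg(\shF')\geq-3q$. Now (\ref{slope}) gives
$$
4g+2x_i-4q\geq\deg(\shN\otimes\shN_Y)\geq-3qa/s' .
$$

For (iii), take $Y=S_{i+q}$. Let $B\subset\FF_e$ be a section with $B^2=e$,
and $\shL$ the pullback of $\O(uB)$. The direct image of $\O(uB)$ on $\PP^1$ is
the globally generated sheaf $\bigoplus_{l=0}^u\O((u-l)e)$. The generic stalks of the
summands are spanned by $1,y,\ldots,y^u$ for a fiber coordinate $y$. Adding the
summands one at a time, we obtain a filtration of $\shF$ whose $l$-th step has generic stalk
$$
U_l=U+yU+\ldots+y^lU,
$$
and whose $l$-th graded piece is a quotient of $\shG((u-l)e)$. Set
$s_l=\dim U_l/U_{l-1}$, with $s_0=s$. Multiplication by $y$ maps $U_l/U_{l-1}$
onto $U_{l+1}/U_l$, so $s_0\geq s_1\geq\ldots$. Because $y$ generates the field
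$\CC(C)$ over $\CC(\PP^1)$, we have $s_l>0$ unless $U_{l-1}=\CC(C)$. It follows
that $\rank(\shF)\geq\min(a,s+u)\geq4a/5$. Moreover, as $\shG$ is globally generated
and the $s_l$ decrease,
$$
\deg(\shF)\geq\sum_{l=0}^us_l(u-l)e\geq\rank(\shF)\cdot ue/2 .
$$
We have $C_0\cdot B=C_0^2/(2a)+ae/2$ and $\deg(\shN_Y)\leq2g+x_i-3q$. Thus Lemma
\ref{colength} and (\ref{slope}) yield
$$
2g+x_i-3q+\frac{uC_0^2}{2a}+\frac{uae}{2}\geq\frac{uae}{2}-\frac{5q}{2},
$$
which is the desired inequality.
\qed

\section{Points of higher multiplicity}
\label{higher}

We return to a sequence of embeddings as in Section \ref{small}. The task is to
show that, if there are few singular points, Corollary \ref{count} (i) covers
all those of multiplicity at least three.

\begin{proposition}
\label{few}
Suppose $k=O(g^2)$ and $r\leq(2/9+o(1))g^2$. Then, for $g$ large, each index $l$
with $m_l\geq3$ satisfies $n_l\leq g-7$.
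\end{proposition}

\proof
Assume the contrary, and pass to a subsequence on which the conclusion always
fails. By Proposition \ref{bounded} we have $x_r=-k<-g$. So Corollary
\ref{count} (ii) shows that there is an index $j<r$ with
$n_j=\lfloor3g/2-\sqrt g\rfloor$, and that $x_j>-g$. Therefore
$\sum_{l\leq j}m_l=x_0-x_j=O(g)$. Setting $i=\lfloor\sqrt g\rfloor$ and
$M=m_{j+1}$, we infer
\begin{equation}
\label{negligible}
m_i=O(\sqrt g),\qquad M=O(1),\qquad\sum_{i<l\leq j}m_l^2=O(g^{3/2}).
\end{equation}
After passing to another subsequence, $M$ is constant and the limits
$$
\xi=\lim\frac{x_i}{g},\quad\alpha=\lim\frac{2\mu}{g},\quad
\beta=\lim\frac{2b}{g},\quad D=\lim\frac{\Delta_i}{g^2},\quad
R=\lim\frac{r}{g^2}\leq\frac29
$$
exist. They are finite by Proposition \ref{bounded}. They satisfy
\begin{equation}
\label{limits}
\begin{gathered}
\xi\geq3M/2-1,\qquad\xi\geq3,\qquad\xi\leq\kappa\alpha/2+\beta,\\
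\alpha(\xi+\beta)/2\leq D\leq M(M-1)R .
\end{gathered}
\end{equation}
Indeed, the first inequality comes from $x_i\geq x_j+(j-i)M$. For the second, let $l$
be the index with $n_l=g-7$. Then $x_l\geq2$, and $m_l\geq3$ by our assumption, so
$x_i\geq3(l-i)$. The third is $x_i\leq x_0$. The lower bound for $D$ is Lemma
\ref{identity} with $t=0$, and the upper bound follows from (\ref{negligible}).

First, suppose $S_0=\PP^2$. Then $\kappa=9$ and $\beta=0$, hence
$\xi^2\leq9D\leq2M(M-1)$. For $M=2$ this contradicts $\xi\geq3$. For $M\geq3$ it
contradicts
$$
(3M/2-1)^2-2M(M-1)=(M-2)^2/4>0 .
$$

From now on, suppose $S_0=\FF_e$. Then $\alpha\geq1/2$ and
$\beta\geq\max(0,\xi-4\alpha)$, so
\begin{equation}
\label{ruled}
D\geq\alpha\xi/2,\qquad D\geq\alpha(\xi-2\alpha),\qquad D\geq(\xi-1)/2 .
\end{equation}
For $\alpha\leq\xi/4$, the third inequality follows from the second, because
$\alpha(\xi-2\alpha)$ increases with $\alpha$ in this range. For
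$\alpha\geq\xi/4$, the first gives $D\geq\xi^2/8\geq(\xi-1)/2$. In particular
$D\geq1$, which rules out $M=2$.

Now apply Lemma \ref{Miyaoka} with the index $i$ and $t=m_i$. Since
$k=\sum_{l>i}m_l-x_i$, we get
\begin{equation}
\label{proper}
\Delta_i\leq\frac34Q_i+O(g^{3/2}).
\end{equation}
The inequality $(m-4)^2\geq0$ means $7m^2\leq8m(m-1)+16$, hence
$7Q_i\leq8\Delta_i+16r$. Together with (\ref{proper}), this gives
$D\leq12R\leq8/3$. By (\ref{ruled}) we have $\xi\leq19/3$, so $M\leq4$. For the
two remaining cases we use Proposition \ref{ruling}, with its notation. Note
that $\dim W\geq3g-2\sqrt g$ by Proposition \ref{sections}. We may assume that
$\lambda=\lim s/a$ exists.

\medskip
\emph{The case $M=4$.} Here $\xi\geq5$ and $2\leq D\leq8/3$. By (\ref{ruled}) we
have $\alpha\leq16/15$ and $\alpha(5-2\alpha)\leq8/3$, which forces
$\alpha<4/5$. Consequently,
$$
\xi+\alpha\leq3\alpha+\frac{8}{3\alpha}\leq\frac{41}{6},
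$$
because the middle term decreases on $[1/2,4/5]$. Let $l$ be the least integer
with $la>x_i+g$. Part (i) of Proposition \ref{ruling}, applied with the index
$i$ itself, shows $ls\geq\dim W-\sqrt g$. As $la\leq x_i+g+a$, we obtain
$$
\lambda\geq\frac{3}{\xi+1+\alpha}\geq\frac{18}{47}>\frac38 .
$$
Hence the factor $4-3a/s'$ in part (ii) has a positive limit, and $C_i$ has only
$O(g)$ points of multiplicity $\geq4$. By (\ref{negligible}), these contribute
$O(g^{3/2})$ to $Q_i$. Thus $Q_i\leq9r+O(g^{3/2})$, and (\ref{proper}) gives
$D\leq27R/4\leq3/2$. This contradicts $D\geq2$.

\medskip
\emph{The case $M=3$.} Here $D\leq4/3$. By (\ref{limits}) and (\ref{ruled}), we
can write $\xi=7/2+\eta$ with $0\leq\eta\leq1/6$. Furthermore,
$\alpha\leq16/21$ and $\alpha(7/2-2\alpha)\leq4/3$, which forces $\alpha<9/16$.
We claim that
\begin{equation}
\label{lambda}
\lambda\geq2/3-\eta/6 .
\end{equation}
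If $8\lambda\alpha\geq3$, this follows from $\alpha<9/16$. Otherwise the index
$j'=i+\lfloor3g/2-4s-3\sqrt g\rfloor$ lies between $i$ and $j$, and
$\dim W-8s-2(j'-i)>\sqrt g$. Part (i) of Proposition \ref{ruling} with $l=8$
gives $8a\leq x_{j'}+g\leq x_i-3(j'-i)+g$. In the limit, this reads
$8\alpha\leq\eta+12\lambda\alpha$, and (\ref{lambda}) follows from
$\alpha\geq1/2$.

Next, we have $1/2\leq\alpha\leq\xi/4$, and therefore
$$
\lim C_0^2/g^2=2\alpha^2+\alpha\beta=\alpha(\xi+\beta)-\alpha(\xi-2\alpha)
\leq2D-\frac54-\frac\eta2 .
$$
Let $q$ be the number of indices $l>i$ with $m_l\geq3$. According to
(\ref{negligible}), we have $\Delta_i=2r+4q+O(g^{3/2})$. Part (iii) of
Proposition \ref{ruling} bounds $q$, and (\ref{lambda}) allows us to choose $u$
with $u/a\leq2/15+\eta/6+o(1)$. The outcome is
$$
D\leq\frac49+\Bigl(\frac{8}{15}+\frac{2\eta}{3}\Bigr)
\Bigl(2D-\frac54-\frac\eta2\Bigr).
$$
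The coefficient of $D$ on the right exceeds one, so the inequality remains true
if we increase $D$ to $4/3$. Hence
$$
\frac89\leq\Bigl(\frac{8}{15}+\frac{2\eta}{3}\Bigr)
\Bigl(\frac{17}{12}-\frac\eta2\Bigr).
$$
The right side increases for $0\leq\eta\leq1/6$, and its value at $\eta=1/6$
is $116/135<8/9$. This contradiction finishes the proof.
\qed

\section{Classification of extremal embeddings}

We come to the main result. Recall that
$$
d=\lceil2g/3\rceil+2,\qquad\nu=3d-2g-4,\qquad
\delta=\binom{d-1}{2}-\binom{\nu}{2}-g,
$$
and set $c_g=4\delta+\nu^2-d^2$. Then $\delta=2g^2/9+O(g)$ and
$c_g=4g^2/9+O(g)$. We first construct the extremal models, using Sernesi's
method of attaching rational curves \cite{Sernesi existence}.

\begin{proposition}
\label{existence}
A very general curve of genus $g\geq14$ has a plane model of degree $d$ with a
point of multiplicity $\nu$.
\end{proposition}

\proof
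Call a morphism $f$ from a connected nodal curve $X$ to a smooth surface
\emph{good} if $H^1(X,f^*\Theta)=0$. Suppose $X=X'\cup P$, where
$P\simeq\PP^1$ meets $X'$ in $l$ points. If $f$ is good on $X'$ and
$f^*\Theta|_P\simeq\O(l-1)^{\oplus2}$, then $f$ is good, because the kernel of
the restriction to $X'$ is $\O(-1)^{\oplus2}$.

Write $g=3c+4(\nu-2)$ and $d=2c+2+3(\nu-2)$ with an integer $c\geq2$. Choose
$c+1$ general conics, and glue each one to the next at their four intersection
points. The tangent sheaf of $\PP^2$ restricts to $\O(3)^{\oplus2}$ on a conic.
So we obtain a good morphism $X\ra\PP^2$ of degree $2c+2$, with $X$ of
arithmetic genus $3c$. Blow up a point $o$ where the first and the third conic
cross. The morphism lifts to $\FF_1$. The quotient of the pullbacks of
$\Theta_{\PP^2}$ and $\Theta_{\FF_1}$ is the sum of the normal spaces of the two
branches at $o$. The global vector fields on $\PP^2$ surject onto it, so the
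lifting is good.

Now take the normalization $P$ of a general nodal cubic passing simply through
$o$. It has degree two over the base of the ruling of $\FF_1$, and
anticanonical degree eight. Thus $\Theta_{\FF_1}|_P$ is an extension of $\O(4)$
by $\O(4)$, and splits. We may therefore attach $P$ at five of its intersection
points with the second conic. Doing this $\nu-2$ times, we get a good morphism
from a curve of arithmetic genus $g$ to $\FF_1$. It has degree $d$ with respect to
the pullback of a line, and degree $\nu$ with respect to the exceptional curve.

A good morphism extends over the versal deformation of its source. So there is
a morphism $C\ra\FF_1$ with these degrees for each curve $C$ in a dense open subset
of $M_g$; we add the complement to the set of excluded curves. Since
$0<\nu<d$, the image in $\PP^2$ is not a line. Were $C$ not birational to it, property (b)
would give a morphism to $\PP^1$ of degree at most $d/2<g/2+1$, which is impossible.
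\qed

\begin{theorem}
\label{main}
There is an integer $g_0$ with the following property. Let $C$ be a very general
curve of genus $g\geq g_0$.
\begin{enumerate}
\item[(i)] Each embedding $C\subset S$ into a smooth projective rational surface
satisfies $\rho(S)\geq\delta+2$ and $C^2\leq-c_g$.
\item[(ii)] If one of these is an equality, then, after contracting $(-1)$-curves
disjoint from $C$, the surface $S$ is obtained by blowing up the singular points
of a plane curve of degree $d$ with multiplicity sequence $(\nu,2,\ldots,2)$ of
length $\delta+1$.
\item[(iii)] There is an embedding for which both are equalities.
\end{enumerate}
\end{theorem}

\proof
Say that a reduced embedding has \emph{extremal type} if $S_0=\PP^2$, $3\mu=d$,
and $(m_1,\ldots,m_r)=(\nu,2,\ldots,2)$. It then has $r=\delta+1$ and
$C_r^2=-c_g$. For (i) and (ii) it suffices to show that, for large $g$, each
reduced embedding with $\rho(S_r)\leq\delta+2$ or $C_r^2\geq-c_g$ has extremal
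type.

Suppose there is a sequence of counterexamples with $g\ra\infty$. We have
$k=O(g^2)$, by Lemma \ref{Miyaoka} under the first hypothesis, and by the
adjunction formula under the second. Proposition \ref{bounded} gives
$2r\leq\sum m_l=k+O(g)$. So $r\leq2g^2/9+O(g)$ under either hypothesis, and
Proposition \ref{few} applies.

Let $j$ be the number of indices with $m_l\geq3$, and $y=x_j+2n_j$. Then
$n_j\leq g-7$, hence $y\geq2g-12$ by Corollary \ref{count}. Blowing up a double
point does not change $x_j+2n_j$, so $y=x_r+2n_r$. This and Lemma
\ref{identity} with $t=2$ give
\begin{equation}
\label{final}
2n_r=k+y,\qquad
k+2g-2=\mu y+2b(\mu-2)+\sum_l(\mu-m_l)(m_l-2).
\end{equation}
If $S_0=\FF_e$, then $\mu\geq g/4$ implies $r\geq g^2/4-O(g)$, which is absurd.
Thus $C_0$ is a plane curve, of degree $3\mu\geq d$.

Suppose $3\mu>d$. The purely numerical relations (\ref{final}) also hold for
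the extremal type, where $y=2g-12$ and the right side of the second relation is
at most $(2g-12)d/3+2d/3$. For our embedding, it is at least $(2g-12)(d+1)/3$,
which is larger as soon as $g-6>d$. So both $k$ and $n_r$ exceed their values for the
extremal type, contradicting the hypothesis.

Hence $3\mu=d$. Now $y=3d-18-\sum(m_l-2)$, so $y\geq2g-12$ means
$\sum(m_l-2)\leq\nu-2$. The genus formula gives
$\sum m_l(m_l-1)=2\delta+\nu(\nu-1)$, and therefore
\begin{align*}
2r&=2\delta+\nu(\nu-1)-\sum(m_l-2)(m_l+1)\geq2\delta+2,\\
\sum m_l^2&=4\delta+2\nu(\nu-1)-\sum(m_l-2)m_l\geq4\delta+\nu^2 .
\end{align*}
In each line, equality holds only for the sequence $(\nu,2,\ldots,2)$. So the
embedding has extremal type after all. This proves (i) and (ii).

For (iii), resolve the plane model of Proposition \ref{existence}. Apart from the
point of multiplicity $\nu$, its proper and infinitely near singular points satisfy
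$\sum m(m-1)=2\delta$. So there are at most $\delta$ of them, and
$\sum m^2\leq4\delta$. Thus $\rho(S)\leq\delta+2$ and $C^2\geq-c_g$, and (i)
gives equality.
\qed

\begin{corollary}
Let $\Gamma\subset\PP^2$ be an integral curve whose normalization is very
general of genus $g\geq g_0$, and let $m_1,\ldots,m_r$ be the multiplicities of its
singular points, infinitely near ones included. Then
$$
r\geq\delta+1\qquad\text{and}\qquad m_1^2+\ldots+m_r^2\geq\deg(\Gamma)^2+c_g,
$$
and both bounds are sharp.
\end{corollary}

\proof
Apply Theorem \ref{main} to the surface obtained by blowing up these points.
\qed

\section{Cones and rational surfaces}

Let $\shL$ be an ample invertible sheaf on a curve $C$. The \emph{cone} over
$(C,\shL)$ is the spectrum of $\bigoplus_{n\geq0}H^0(C,\shL^{\otimes n})$. We say
that it \emph{occurs} on a normal projective surface $X$ if the complete
local ring at the vertex is isomorphic to that of some point of $X$.

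\begin{theorem}
\label{cones}
Let $C$ be a very general curve of genus $g\geq g_0$. If $\deg(\shL)<c_g$, then
the cone over $(C,\shL)$ occurs on no rational surface. If
$\deg(\shL)\geq c_g+4g$, then it occurs on a rational surface.
\end{theorem}

\proof
If the cone occurs on $X$, then the minimal resolution of $X$ contains $C$ with
$C^2=-\deg(\shL)$. So the first assertion follows from Theorem \ref{main}.

For the second, choose $C\subset S$ with $C^2=-c_g$, a very ample divisor $A$ on
$S$, and an integer $n>2\deg(\shL)$. We shall choose disjoint reduced divisors
$D_1,D_2\subset C$ with $\deg(D_2)=2g$ and
$\O_C(D_1+D_2)\simeq\O_C(C)\otimes\shL$. Note that $\deg(D_1)\geq2g$. Invertible
sheaves of degree $\geq2g$ are globally generated, so the class of $D_2$ may be
prescribed arbitrarily. Let $S'\ra S$ be the blowing-up of $D_1+D_2$, with
exceptional divisors $E_1,E_2$. The strict transform, again called $C$, has
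normal sheaf $\shL^{-1}$, and $A'=nA-E_1-2E_2$ is ample. Since $\Pic^0(C)$ is
divisible, we can select the class of $D_2$ in such a way that some power of
$\O_C(A')$ is a power of $\shL$.

Replace $A'$ by a very ample multiple with $H^1(S',\O(A'))=0$ and
$\O_C(A')\simeq\shL^{\otimes t}$. We have $H^1(C,\shL^{\otimes l})=0$ for
$l>0$, so induction gives $H^1(S',\O(A'+(t-1)C))=0$. Hence $\O(A'+tC)$ has a
section without zeros on $C$. This sheaf is therefore globally generated, and
defines a contraction $S'\ra X$ of $C$ onto a normal projective rational surface.
Because $\deg(\shL)>4g-4$, the groups $H^1(C,\Theta_C\otimes\shL^{\otimes l})$
with $l>0$ vanish as well. By Grauert's criterion (\cite{Grauert}, \S4), the two
vanishings imply that a neighborhood of $C\subset S'$ is isomorphic to a
neighborhood of the zero section in the normal bundle. Thus the singularity of
$X$ is the cone over $(C,\shL)$.
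\qed

\begin{example}
Let $C$ be very general of genus $g\geq g_0$, and suppose
$2g-2<\deg(\shL)<c_g$. By \cite{Schroeer}, Proposition 3.2, contracting the
negative section of $\PP(\O_C\oplus\shL)$ gives a normal del Pezzo surface.
Its only singularity is quasihomogeneous, with smooth irreducible exceptional
curve. According to Theorem \ref{cones}, no rational surface has this
singularity, whatever other singular points we allow.
\end{example}

\end{document}
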